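\documentclass{siamltex}
\usepackage{amsmath,amssymb}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\bK{\overline{\mathcal{K}}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}

\begin{document}

\title{Lateral scattering destroys localization in randomly layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider paraxial waves in a three-dimensional stack of $J$ partially reflecting interfaces with random phases, separated by layers that contain static random phase screens. Without the screens the waves are localized and the mean transmitted power is exponentially small in $J$. We prove that screens of any nonzero strength remove this exponential decay, for any strength of the layering and for every incident beam. The medium is kept fixed as $J\to\infty$. The mean power is at least $\exp(-CJ^\eps)$ for smooth screens and at least $cJ^{-8}$ for screens with a power-law spectrum. It is at least $cJ^{-1-\eps}$ for smooth screens with a mean lateral gradient. For sufficiently oblique beams we prove Ohm's law with explicit constants. We also show that the virtual source formed by cross correlating such beams has width of order $J^{-1}$, whereas the screens alone give $J^{-1/2}$. Layering, which by itself is harmful in virtual source imaging, then amplifies the resolution gain due to lateral scattering.
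\end{abstract}

\section{Introduction}
In virtual source imaging a reflector is illuminated through a scattering overburden. A passive array on the reflector's side records the waves, and the cross correlations of the records are migrated in place of active array data \cite{BC,GP12}. When the sources are limited, the image depends on how much power crosses the overburden and on the range of directions from which it arrives. Garnier and Papanicolaou \cite{GP} analyzed two models and found opposite answers. A weakly fluctuating isotropic medium widens the illumination cone. A randomly layered medium conserves the transverse wave vector and localizes the waves \cite{book}, so that the illumination is narrow and exponentially weak.

Real layered media also vary laterally. Which answer holds for them? The underlying question is whether localization by random layers survives a small, static, three-dimensional perturbation.

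There is physical evidence that it does not. Zhang, Park, Milner and Genack \cite{ZPMG} observed a crossover from localization toward diffusion in stacks of nonuniform glass plates. Maslov, Yudson, Somoza and Ortu\~no \cite{MYSO} argued that bulk impurities give a stack of planar barriers a conductivity proportional to the impurity scattering rate.

We know of no proof of this effect. Garnier and S{\o}lna \cite{GS} derived moment equations in a paraxial regime that retains backscattering. Diffusion has been proved for disordered systems perturbed by noise that fluctuates \emph{in time} \cite{Sch,FS}, and transport with dephasing has been studied extensively \cite{Ahl,STB,ZH}. For static media, recent preprints report absolutely continuous spectrum \cite{OAI} and diffusion \cite{QD} in the Anderson model with weak independent disorder. Those results concern small perturbations of a homogeneous medium. Here the unperturbed medium is strongly disordered and localized, and its disorder has infinite lateral range.

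In this paper we answer the question for a paraxial stack of plates, which we now formulate. It combines layers of equal travel time \cite{Gou} and random reflection phases \cite{ATAF,BK} with random phase screens. The transverse variable is $x\in\RR^d$, $d\ge1$, and $d=2$ is the physical case. The interfaces $j=1,\dots,J$ separate the layers $j=0,\dots,J$. The sources are in layer $0$ and the receivers in layer $J$. Each layer carries a forward channel $(j,+)$ and a backward channel $(j,-)$. The set of interior channels is $\cE=\{1,\dots,J-1\}\times\{+,-\}$.

1) The interfaces act on the channels by the unitary matrix $W$ defined by
\begin{equation}\label{W}
\begin{aligned}
W|j-1,+\rangle&=\tau_j|j,+\rangle+r_j|j-1,-\rangle,\\
W|j,-\rangle&=-\bar r_j|j,+\rangle+\tau_j|j-1,-\rangle,
\end{aligned}
\end{equation}
where $r_j=|r_j|e^{i\theta_j}$ and $\tau_j=(1-|r_j|^2)^{1/2}$. The moduli are deterministic, with $0<r_-\le|r_j|\le r_+<1$. The phases $\theta_j$ are independent and uniform. They model layer thicknesses that vary by more than a wavelength.

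2) Propagation across a layer is given by the operator
$$F=U e^{i\beta x_1},\qquad U=e^{ih\Delta/2}$$
on $L^2(\RR^d)$. Here $h>0$ is the scaled layer thickness, and $\beta\geq0$ is a mean lateral gradient of the index of refraction. The main case is $\beta=0$.

3) In the middle of each interior layer $j$, both channels are multiplied by a phase screen $S_j(x)$, $|S_j|=1$. The screens are independent, identically distributed, and independent of the $\theta_j$. Each is a measurable stationary field whose restrictions to sets at distance greater than one are independent. We assume that
\begin{equation}\label{H}
\varphi(y)=\EE\big[S_1(y)\overline{S_1(0)}\big]\ \mbox{ is real},\qquad \lambda=|\EE S_1(0)|^2<1 .
\end{equation}
The second condition says only that the screens are not constant. An example is $S_j=e^{iB_j}$, with $B_j$ centered Gaussian with a continuous covariance $\gamma\not\equiv0$ supported in the unit ball. Then $\varphi=e^{\gamma-\gamma(0)}$ and $\lambda=e^{-\gamma(0)}$. We set $S_0=1$, and $S$ denotes multiplication by $S_j$ in layer $j$.

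A pulse with transverse profile $f$, $\|f\|_{L^2}=1$, is incident at time zero. Thus $\psi_0=|0,+\rangle\otimes f$, and for $t\ge1$
\begin{equation}\label{evol}
WFS\psi_{t-1}=\psi_t+|0,-\rangle\otimes R_tf+|J,+\rangle\otimes T_tf ,
\end{equation}
where $\psi_t\in\ell^2(\cE)\otimes L^2(\RR^d)$ is the field inside the stack. Each step conserves energy, and the same screens are used at all times. The mean transmitted power is
\begin{equation}\label{P}
P_J(f)=\sum_{t\ge1}\EE\|T_tf\|^2 .
\end{equation}
The fields $T_tf$ at different times are orthogonal in mean square (Section~\ref{s:conc}). Hence $P_J(f)$ is also the mean transmitted power of the time-harmonic field $\sum_te^{i\omega t}T_tf$, for every $\omega$.

We write $\EE_S$ for the expectation over the screens only. Constants may depend on $d,h,\beta,r_\pm$, on the law of the screens, and on exponents such as $\eps$ and $n$. They do not depend on $J$ or on the values of the $r_j$, and they depend on $f$ only when this is stated. The symbol $O(p^{-\infty})$ denotes a quantity bounded by $C_mp^{-m}$ for every $m$.

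\section{Summary of the results}
We first recall what happens without screens. In that case $T_t$ is a scalar multiple of $F^t$. Adding interface $j$ in front of a stack multiplies the time-harmonic transmission coefficient $\mathsf T$ by $\tau_j/(1+\bar r_j\mathsf R)$, where $|\mathsf R|<1$ is independent of $\theta_j$. The average over $\theta_j$ of the modulus of this factor is at most
$$\frac{\tau_j}{2\pi}\int_0^{2\pi}\big|1+|r_j|e^{i\theta}\big|^{-1}d\theta ,$$
which is less than one by the strict Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{loc}
P_J(f)=\EE|\mathsf T|^2\le\EE|\mathsf T|\le e^{-cJ}\qquad\mbox{if }S_j\equiv1,
\end{equation}
for every beam and every $\beta$. Our main result is that this bound fails as soon as the screens are present.

\begin{theorem}\label{th1}
Assume (\ref{H}), and let $P_J=\inf_{\|f\|=1}P_J(f)$.

{\rm (i)} If $\beta=0$, then $J^{-1}\log P_J\to0$ as $J\to\infty$.

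{\rm (ii)} If $\beta=0$ and $\varphi\in C^\infty$, then $P_J\ge\exp(-C_\eps J^\eps)$ for every $\eps>0$.

{\rm (iii)} If $\beta=0$ and $c|y|^\alpha\le1-\varphi(ye_1)\le C|y|^\alpha$ for small $y\in\RR$, with $0<\alpha<2$, then $P_J\ge cJ^{-8}$.

{\rm (iv)} If $\beta>0$ and $\varphi\in C^\infty$, then $P_J(f)\ge c_{f,\eps}J^{-1-\eps}$ for every $f$ and every $\eps>0$.
\end{theorem}

No parameter is assumed to be small or large. The interfaces may be almost perfect mirrors and the screens almost transparent. Case (iii) includes the Kolmogorov exponent $\alpha=5/3$. Case (iv) reaches the exponent of Ohm's law, although by (\ref{loc}) the gradient alone does not prevent localization.

The mechanism has a simple explanation. A wave with transverse wavenumber $p$ moves sideways by $hp$ in each layer. When $hp$ is large it never meets the same part of a screen twice. The static screens then act as noise that is renewed at each step, and such noise destroys the interference responsible for localization. An arbitrary beam reaches this regime because the screens scatter part of it to large wavenumbers. An exact orthogonality property of the reflection phases shows that the rest of the wave cannot cancel this part.

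For beams that are oblique from the start we can be much more precise. Consider a dense array of identical directional sources $f_{x_s}=f(\cdot-x_s)$, $x_s\in\RR^d$. The mean cross correlation, at zero time lag, of the signals at the receivers $x+y$ and $x$ is
\begin{equation}\label{C}
\mathcal C(y)=\sum_t\int\EE_S\big[T_tf_{x_s}(x+y)\,\overline{T_tf_{x_s}(x)}\big]\,dx_s .
\end{equation}
It does not depend on $x$, and it is the transverse profile of the virtual source. In a homogeneous medium it equals $\mathcal C_f(y)=\int f(x+y)\overline{f(x)}\,dx$.

\begin{theorem}\label{th2}
Assume (\ref{H}) and $\varphi\in C^\infty$, and let $\eps>0$. Suppose that $\hat f$ is supported in $\{k_1\ge J^{1+\eps}\}$ if $\beta=0$, and in $\{k_1\ge J^\eps\}$ if $\beta>0$. For every deterministic choice of the phases $\theta_j$,
$$\sum_t\EE_S\|T_tf\|^2=\Theta+O(J^{-\infty}),$$
where $\Theta$ does not depend on $f$ and satisfies
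\begin{equation}\label{ohm}
\frac{1-\lambda}{1+\lambda}\,\mathcal R\le\frac1\Theta-1\le\frac{1+\lambda}{1-\lambda}\,\mathcal R,\qquad \mathcal R=\sum_{j=1}^J\frac{|r_j|^2}{\tau_j^2}.
\end{equation}
If $\beta=0$ and $J$ is large, then uniformly in $|y|\le1$,
$$\mathcal C(y)=\Theta\,\mathcal C_f(y)\Phi(y)+O(J^{-\infty}),$$
where $\Phi$ is real and
\begin{equation}\label{width}
c\min(1,J^2|y|^2)\le1-\Phi(y)\le C\min(1,J^2|y|^2).
\end{equation}
\end{theorem}

The number $\mathcal R$ is the resistance of an incoherent pile of plates, so (\ref{ohm}) is Ohm's law $\Theta\asymp1/J$. The factor $1-\lambda$ in the lower bound on $\Theta$ agrees with the prediction of \cite{MYSO}.

By (\ref{width}), the factor $\Phi$ drops by a fixed fraction over a distance of order $1/J$. The interfaces alone do not narrow the virtual source at all. The screens alone multiply $\mathcal C_f$ by $\varphi(y)^{J-1}$, which has width $J^{-1/2}$; this is the gain found in \cite{GP}. With both present, the transmitted wave crosses about $J^2$ screens instead of $J$, and the gain is correspondingly larger.

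We note the limits of these results. The paraxial stack is our starting point, and we do not derive it from the Helmholtz equation. The proofs use transverse wavenumbers that grow with $J$, so in a physical medium they are relevant while the waves remain paraxial. The constants are not uniform in the white-noise limit of infinitely many weak layers. Theorem~\ref{th1} concerns the mean power, and we do not claim that the rates in (ii) and (iii) are optimal.

\section{Transmission through a Stack with Dephasing}
In this section the $r_j$ are deterministic. We study the finite-dimensional model that will describe oblique waves.

\subsection{The Measured Walk}
Let $\Pi$ be the projection on $\ell^2(\cE)$. The walk starts from $v=|0,+\rangle$, and one step from a unit vector $v$ is defined as follows.

With probability $|(Wv)(J,+)|^2$ the walk is transmitted and stops. With probability $|(Wv)(0,-)|^2$ it is reflected and stops. Otherwise its new state is $v'=\Pi Wv/\|\Pi Wv\|$. This state is then \emph{measured} with probability $1-\lambda$, which means that it is replaced by the basis vector $|e\rangle$ with probability $|v'(e)|^2$.

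We write $\bP$ and $\bE$ for the law of the walk. Let $\sigma$ be the number of steps, $N_t$ the number of measurements up to time $t$, and $N\le\sigma$ their total number. Let $\cA$ be the event of transmission, and set $\Theta=\bP(\cA)$. From any state the walk can be measured at each step and go straight out of the stack. Hence $\sigma$ has an exponential tail for fixed $J$.

For $|z|\le1$ define
$$\Lambda_z(A)=\lambda A+(1-\lambda)z\,{\rm diag}\,A .$$
This map is a contraction in trace norm. Let $v_t$ be the state after $t$ steps, before the possible measurement, and set $\rho^z_t=\bE[z^{N_{t-1}}v_tv_t^*;\sigma>t]$. Then
\begin{equation}\label{rho}
\rho^z_{t+1}=\Pi W\Lambda_z(\rho_t^z)W^*\Pi ,\qquad t\ge1,
\end{equation}
and the $(J,+)$ diagonal entry of $W\Lambda_z(\rho^z_t)W^*$ is $\bE[z^N;\cA,\sigma=t+1]$.

\subsection{The Transmission Probability and the Exit Time}
\begin{proposition}\label{walk}
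{\rm (a)} The probability $\Theta$ satisfies (\ref{ohm}).

{\rm (b)} We have $\bE\sigma\le2J$, $\bE\sigma^2\le CJ^3$, and $\bP(\sigma>s)\le Ce^{-cs/J^2}$.

{\rm (c)} There is $c_1>0$ such that $\bP(\cA,\,N\ge c_1J^2)\ge c_1/J$ for large $J$.
\end{proposition}

This shows that the walk crosses the stack like a diffusion, whatever the phases of the reflection coefficients.

\begin{proof}
We begin with three algebraic facts. Let $X$ be a Hermitian matrix indexed by the output channels $\cE\cup\{(0,-),(J,+)\}$. Then $Z=W^*XW$ is indexed by $\cE\cup\{(0,+),(J,-)\}$. Write $X(e)$ and $Z(e)$ for diagonal entries, and $\xi_j$ for the entry of $X$ in row $(j,+)$ and column $(j-1,-)$. By (\ref{W}),
\begin{eqnarray}
&&Z(j-1,+)+Z(j,-)=X(j,+)+X(j-1,-),\label{i1}\\
&&Z(j-1,+)=\tau_j^2X(j,+)+|r_j|^2X(j-1,-)+2\tau_j{\rm Re}(r_j\xi_j).\label{i2}
\end{eqnarray}
Suppose that the off-diagonal part of $X$ is $X_{\rm off}=\lambda\Pi Z_{\rm off}\Pi$. In the Hilbert--Schmidt norm we have $\|Z\|_2=\|X\|_2$ and $\|X_{\rm off}\|_2\le\lambda\|Z_{\rm off}\|_2$. Therefore
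\begin{equation}\label{i3}
2\sum_{j=1}^J|\xi_j|^2\le\|X_{\rm off}\|_2^2\le\frac{\lambda^2}{1-\lambda^2}\Big(\sum_eX(e)^2-\sum_eZ(e)^2\Big).
\end{equation}

(a) On $\ell^2(\cE)$, let $\langle v,Xv\rangle$ be the probability of transmission from the state $v$, taken just before the possible measurement. Extend $X$ by the diagonal entries $X(0,-)=0$ and $X(J,+)=1$. Conditioning on one step gives $\Pi X\Pi=\Lambda_1(\Pi Z\Pi)$. So (\ref{i3}) applies, and the diagonals of $X$ and $Z$ agree on $\cE$.

Let $u(e)$ denote the diagonal entry of whichever matrix is defined at $e$. Then $u(0,+)=\Theta$. By (\ref{i1}), the difference $u(j,+)-u(j,-)$ does not depend on $j$, so it equals $\Theta$. Put $u_j=u(j,-)$. Then $u_0=0$ and $u_J=1-\Theta$. Equations (\ref{i2}) and (\ref{i3}) become
\begin{equation}\label{grad}
u_j-u_{j-1}=\Theta\frac{|r_j|^2}{\tau_j^2}-\frac{2{\rm Re}(r_j\xi_j)}{\tau_j},\qquad \sum_j|\xi_j|^2\le\frac{\lambda^2\,\Theta(1-\Theta)}{1-\lambda^2}.
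\end{equation}
Summing over $j$ and using the Cauchy--Schwarz inequality, we get
$$|1-\Theta-\Theta\mathcal R|\le\frac{2\lambda}{\sqrt{1-\lambda^2}}\sqrt{\mathcal R\,\Theta(1-\Theta)} .$$
This excludes $\Theta=0$ and $\Theta=1$. With $w^2=(1-\Theta)/(\Theta\mathcal R)$ it reads $|w-1/w|\le w_0-1/w_0$, where $w_0^2=(1+\lambda)/(1-\lambda)$. This is (\ref{ohm}).

(b) Now let $\langle v,Xv\rangle$ be the mean number of remaining steps, and extend $X$ by zero. Then $\Pi X\Pi=\Pi+\Lambda_1(\Pi Z\Pi)$. Put $m(e)=X(e)$ on the output channels and $m(e)=1+Z(e)$ on the input channels. The two definitions agree on $\cE$, and $m(0,+)=\bE\sigma$.

By (\ref{i1}), $I_j=m(j,+)-m(j,-)$ satisfies $I_j=I_{j-1}-2$. Since $I_0\ge0\ge I_J$, we find $\bE\sigma=I_0\le2J$ and $|I_j|\le2J$. Equation (\ref{i2}) then gives
$$|m(j,-)-m(j-1,-)|\le C(J+|\xi_j|).$$
Let $m_*=\max_{\cE}m$. The bracket in (\ref{i3}) is at most $2\sum_\cE m(e)\le4Jm_*$. Summing the increments from $m(0,-)=0$ gives $m_*\le CJ^2+CJ\sqrt{m_*}$. Hence $m_*\le CJ^2$, and
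$$\|X\|\le m_*+\|X_{\rm off}\|_2\le CJ^2 .$$
From any state, the walk therefore stops within $CJ^2$ steps with probability at least $1/2$. Iteration gives the tail bound. Finally,
$$\bE\sigma^2=\bE\sigma+2\sum_{t\ge1}\bE(\sigma-t)_+\le(1+2\|X\|)\,\bE\sigma\le CJ^3 .$$

(c) Let $e\mapsto e^\flat$ reverse the direction of a channel. By (\ref{W}), $W(e',e)=W(e^\flat,e'^\flat)$. Expand $\rho_t^1(e,e)$ as a sum over the times and outcomes of the measurements, and reverse each term. This identifies $\rho^1_t(e,e)$ with the probability that the walk started at $e^\flat$ exits through $(0,-)$ at step $t$. Thus $\sum_{t\ge1}\rho^1_t(e,e)=1-u(e^\flat)$, with $u$ as in (a). Counting the measurements according to their outcome, we obtain
$$\bE[N;\cA]=(1-\lambda)\sum_{e\in\cE}\big(1-u(e^\flat)\big)u(e)\ge(1-\lambda)\sum_{j=1}^{J-1}u_j(1-u_j).$$
By (\ref{ohm}) and (\ref{grad}), $\sum_j(u_j-u_{j-1})^2\le C/J$. For large $J$ the sequence $u_j$ rises from $0$ to more than $3/4$. By the Cauchy--Schwarz inequality it needs at least $cJ$ steps to cross the interval $(1/4,3/4)$. Hence $\bE[N;\cA]\ge c'J$.

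The contribution of $N<c_1J^2$ to this expectation is at most $c_1J^2\Theta$, which is less than $c'J/2$ if $c_1$ is small. Therefore
$$\bP(\cA,\,N\ge c_1J^2)\ge(c'J/2)^2/\bE\sigma^2\ge c/J .$$
Decreasing $c_1$ if necessary completes the proof.
\end{proof}

\section{Transmission of Oblique Beams through the Static Stack}
The $r_j$ remain deterministic in this section.

\subsection{The Mean Transmission Operator}
Let $D=-i\nabla$. For a bounded function $g$ of the wave vector, define
$$\cK[g]=\sum_t\EE_S\big[T_t^*\,g(D)\,T_t\big].$$
This operator has norm at most $\|g\|_\infty$. A transverse translation preserves the law of the screens and otherwise changes $T_t$ only by a scalar phase. Thus $\cK[g]$ commutes with translations, and we identify it with its Fourier symbol $\cK[g](k)$. The map $g\mapsto\cK[g]$ preserves order.

By Bochner's theorem and (\ref{H}),
$$\varphi(y)=\lambda+(1-\lambda)\hat\mu(y),\qquad \hat\mu(y)=\int e^{ik\cdot y}\mu(dk),$$
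where $\mu$ is a symmetric probability measure and $\hat\mu(y)=0$ for $|y|\ge1$. In particular $\mu$ has a density, and so
\begin{equation}\label{gauss}
|\hat\mu(y)|\le e^{-c|y|^2},\qquad|y|\le1 .
\end{equation}
Let $Q_1,Q_2,\dots$ be independent with law $\mu$, and independent of the walk. Let $q_i$ be the first coordinate of $Q_i$, and set
$$\Sigma_m=q_1+\dots+q_m,\qquad \varpi(t,p)=\max_{m\le t}\bP(|\Sigma_m|>p/4).$$
If $\varphi\in C^\infty$, then $\mu$ has moments of all orders, and Markov's inequality gives
\begin{equation}\label{mom}
\varpi(t,p)\le C_m(t/p^2)^m\quad\mbox{for every }m.
\end{equation}

We will use the following test functions. Fix a Schwartz probability density $\kappa$ on $\RR$ whose Fourier transform is supported in $[-1,1]$. For a bounded interval $I$, set $g_I(k)=({\bf 1}_I*\kappa)(k_1)$. Then $0\le g_I\le1$, and
$$|g_I(k)-{\bf 1}_I(k_1)|\le C_m\,{\rm dist}(k_1,\partial I)^{-m}\quad\mbox{for every }m .$$
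Moreover $g_I(k)=\int e^{ik\cdot y}\nu(dy)$, with $\nu$ supported in the unit ball and of total variation $\|\nu\|\le C|I|$.

\subsection{Comparison with the Measured Walk}
\begin{proposition}\label{comp}
Fix $n\ge2$. Let $p$ be large, let $s\le p^n$ be a positive integer, and set
$$p_t=p+\beta t,\qquad\eta=\sum_{t=1}^s\varpi(t,p_t)^{1/2}.$$
Let $g(k)=\int e^{ik\cdot y}\nu(dy)$, with $|g|\le1$, $\nu$ supported in the unit ball, and $\|\nu\|\le p^n$. Then, for almost every $k$ with $p\le k_1\le2p$,
\begin{multline}\label{eq:comp}
\Big|\cK[g](k)-\bE\big[g(k+\beta\sigma e_1+Q_1+\dots+Q_N);\cA\big]\Big|\\
\le C\big(\eta J^{-1/2}+\eta^2+\bP(\sigma>s)+p^{-n}\big).
\end{multline}
\end{proposition}

In other words, a screen either leaves an oblique wave coherent, or measures its depth and deflects it by a vector $Q_i$.

The idea that a fast particle sees a fresh medium is classical in stochastic acceleration \cite{KP}. The closed equation for the coherence function below is the one of the Markov approximation \cite{Ish}. To justify it for a static medium with backscattering, we modify the dispersion relation so that $x_1$ becomes a time variable, and then show that the modification is not felt.

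\begin{proof}
Let $f$ have norm one and spectrum in $\{p\le k_1\le2p\}$. All errors are uniform in $f$, $J$, $t\le s$ and $|y|\le1$.

\emph{Step 1: a one-way propagator.} Choose a smooth function $\Omega$ on $\RR$ such that $\Omega'\ge1/4$, $\Omega(u)=u^2/2$ on $[1/2,3]$, and $\Omega(u)=u$ for $|u|\ge10$. Let $U_p$ be the unitary multiplier with symbol
$$\exp\big(-ihp^2\Omega(k_1/p)-ih|k_\perp|^2/2\big),\qquad k=(k_1,k_\perp).$$
It agrees with $U$ for $k_1\in[p/2,3p]$. In the variable $x_1$ it is the convolution with $\delta(x_1-hp)+b(x_1)$, where
$$b(x_1)=\frac p{2\pi}\int\zeta(u)e^{ipx_1u}\big(e^{-ihp^2\Omega(u)}-e^{-ihp^2u}\big)du$$
and $\zeta\in C_c^\infty$ equals one on $[-10,10]$.

For $x_1\le5$ and $p$ large, both phases have first derivative at least $c(p^2+p|x_1|)$ in modulus. Their higher derivatives are $O(p^2)$. Repeated integration by parts gives $\int_{x_1\le5}|b|=O(p^{-\infty})$. Let $V_p$ be obtained from $U_p$ by deleting this part of $b$. Then
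\begin{equation}\label{oneway}
\|U_p-V_p\|=O(p^{-\infty}),\qquad{\bf 1}_{x_1\le a}V_p={\bf 1}_{x_1\le a}V_p{\bf 1}_{x_1\le a-5}\quad(a\in\RR).
\end{equation}

Define $\tilde\psi_t$ and $\tilde T_t$ by (\ref{evol}), with $U_{p_t}$ in place of $U$ at step $t$. Define $\chi_t$ in the same way with $V_{p_t}$. Since $s\le p^n$, we have $\|\tilde\psi_t-\chi_t\|=O(p^{-\infty})$ for every realization. By (\ref{oneway}) and induction, for $t\ge1$ the restriction of $\chi_t$ to $\{x_1\le a\}$ depends only on the screens in $\{x_1\le a-5\}$.

\emph{Step 2: the coherence matrix.} For a field $\psi$, let
$$\Gamma_y(\psi)(e,e')=\int\psi(e,x+y)\overline{\psi(e',x)}\,dx .$$
In trace norm, $\|\Gamma_y(\psi)-\Gamma_y(\chi)\|_1\le(\|\psi\|+\|\chi\|)\|\psi-\chi\|$. The operator $U_p$ leaves $\Gamma_y$ unchanged. The factor $e^{i\beta x_1}$ multiplies it by $e^{i\beta y_1}$, and $W$ conjugates it.

It remains to find the effect of the screens. Split the integral that defines $\Gamma_y(S\chi_t)$ into strips $a-2\le x_1<a-1$. In such a strip, both $x$ and $x+y$ have first coordinate in $[a-3,a]$. By Step 1, the screens at these points are independent of the values of $\chi_t$ there.

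At time $t$ the channel $(j,+)$ can be occupied only if $j-t$ is even, and $(j,-)$ only if $j-t$ is odd. Distinct occupied channels therefore lie in distinct layers, and they see independent screens. So averaging multiplies the off-diagonal entries by $\lambda$ and the diagonal entries by $\varphi(y)$. That is,
$$\EE_S\Gamma_y(S\chi_t)=\Lambda_z\big(\EE_S\Gamma_y(\chi_t)\big),\qquad z=\hat\mu(y),\quad t\ge1 .$$
The same identity holds for $\tilde\psi_t$ up to $O(p^{-\infty})$ in trace norm. Comparing with (\ref{rho}) and using that $\Lambda_z$ is a contraction, we get
$$\EE_S\Gamma_y(\tilde\psi_t)=\mathcal C_f(y)e^{i\beta ty_1}\rho_t^z+O(p^{-\infty}).$$

Let $w_t=e^{i\beta x_1}S\tilde\psi_{t-1}$ be the field to which $U_{p_t}$ is applied. We take the trace of $\Gamma_y(w_t)$, or the $(J,+)$ entry after one step, and integrate in $y$. For every test function $G$ whose measure $\nu$ is supported in the unit ball and has norm bounded by a fixed power of $p$, this gives
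\begin{eqnarray}
&&\EE_S\langle w_t,G(D)w_t\rangle=\int\bE\big[G(k(t));\sigma\ge t\big]|\hat f(k)|^2dk+O(p^{-\infty}),\label{c1}\\
&&\EE_S\langle\tilde T_tf,G(D)\tilde T_tf\rangle=\int\bE\big[G(k(t));\cA,\sigma=t\big]|\hat f(k)|^2dk+O(p^{-\infty}).\label{c2}
\end{eqnarray}
Here $k(t)=k+\beta te_1+Q_1+\dots+Q_{N_{t-1}}$ and $\int|\hat f|^2=1$.

\emph{Step 3: removal of the modification.} Apply (\ref{c1}) to $G=1-g_I$, with $I=[5p_t/8,5p_t/2]$. This function is nonnegative. It is at least $1/2$ for $k_1\notin[p_t/2,3p_t]$, and it is $O(p^{-\infty})$ for $k_1\in[3p_t/4,9p_t/4]$. Since $k_1+\beta t\in[p_t,2p_t]$ on the support of $\hat f$, we obtain
$$\EE_S\|(U-U_{p_t})w_t\|^2\le8\varpi(t,p_t)+O(p^{-\infty}).$$
Each step of the true evolution is an isometry if the outgoing fields are retained. Duhamel's formula and Minkowski's inequality therefore give
\begin{equation}\label{duh}
\Big(\EE_S\|\psi_s-\tilde\psi_s\|^2+\sum_{t\le s}\EE_S\|T_tf-\tilde T_tf\|^2\Big)^{1/2}\le3\eta+O(p^{-\infty}).
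\end{equation}

\emph{Step 4: conclusion.} By (\ref{c2}) with $G=1$ and by (\ref{ohm}),
$$\sum_{t\le s}\EE_S\|\tilde T_tf\|^2\le C/J+O(p^{-\infty}).$$
Take $G=g$ in (\ref{c2}) and sum over $t\le s$. By (\ref{duh}), replacing $\tilde T_t$ by $T_t$ in this sum costs at most $C(\eta J^{-1/2}+\eta^2)+O(p^{-\infty})$.

The times $t>s$ contribute at most $\bP(\sigma>s)$ for the walk. For the wave they contribute at most
$$\EE_S\|\psi_s\|^2\le2\bP(\sigma>s)+C\eta^2+O(p^{-\infty}).$$
We have thus bounded the integral against $|\hat f|^2$ of the difference in (\ref{eq:comp}). Since $f$ is arbitrary, the bound holds almost everywhere.
\end{proof}

\subsection{The Cross Correlation of the Transmitted Field}
We now prove Theorem~\ref{th2}. By stationarity, $\mathcal C(y)=\langle f,\cK[e^{ik\cdot y}]f\rangle$. Take $s=\lceil J^{2+\eps}\rceil$ if $\beta=0$, and $s=J^3$ if $\beta>0$. Cover the support of $\hat f$ by dyadic shells $p\le k_1\le2p$.

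If $\beta=0$, then $t/p_t^2\le2J^{-\eps}$ for $t\le s$. If $\beta>0$, then $t/p_t^2\le1/(\beta p)\le J^{-\eps}/\beta$. In both cases $\eta=O(J^{-\infty})$ by (\ref{mom}). Also $\bP(\sigma>s)=O(J^{-\infty})$ by Proposition~\ref{walk}(b). Proposition~\ref{comp}, with $n$ arbitrarily large, gives
$$\mathcal C(y)=\mathcal C_f(y)\,\bE\big[e^{i\beta\sigma y_1}\hat\mu(y)^N;\cA\big]+O(J^{-\infty}).$$
At $y=0$ this is the first assertion, and (\ref{ohm}) is Proposition~\ref{walk}(a).

For $\beta=0$ we have $\Phi(y)=\bE[\hat\mu(y)^N\,|\,\cA]$. The upper bound in (\ref{width}) follows from
$$0\le1-\hat\mu(y)^N\le\min(2,CN|y|^2),\qquad\bE[N\,|\,\cA]\le2J/\Theta\le CJ^2 .$$
The lower bound follows from (\ref{gauss}) and from $\bP(N\ge c_1J^2\,|\,\cA)\ge c$, which is Proposition~\ref{walk}(c). This proves Theorem~\ref{th2}.

\section{Transmission of Arbitrary Beams}
We now also average over the phases $\theta_j$. We write $\bK_{i,j}[g]$ for the phase average of $\cK[g]$ in the stack formed by the interfaces $i,\dots,j$. Thus $P_J(f)=\langle f,\bK_{1,J}[1]f\rangle$. We set $H_a(k)={\bf 1}_{k_1\ge a}$.

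\subsection{Concatenation of Stacks}\label{s:conc}
The mean effect of one screen on a multiplier is
$$\cS g=\EE\big[\overline{S_1}\,g(D)\,S_1\big]=\lambda g+(1-\lambda)\,g*\mu .$$
The symmetry of $\mu$ implies $\cS H_a\ge H_a/2$.

\begin{proposition}\label{conc}
For bounded $g\ge0$ and $1\le m<J$,
\begin{equation}\label{super}
\bK_{1,J}[g]\ge\bK_{1,m}\big[\cS\,\bK_{m+1,J}[g]\big].
\end{equation}
Moreover $\bK_{1,J}[1]\ge(1-r_+^2)^J$.
\end{proposition}

This shows that multiple reflections between two stacks can only increase the mean transmission. The proof classifies paths by their crossing numbers, as in Berezinskii's method for one-dimensional media \cite{Ber}.

\begin{proof}
Expand $T_t$ as a finite sum over channel paths from $(0,+)$ to $(J,+)$. Let $n_j$ be the number of visits of a path to $(j,-)$, so that $n_0=n_J=0$ and $t=J+2\sum_jn_j$. At interface $j$, the number of reflections with coefficient $r_j$ minus the number with coefficient $-\bar r_j$ is $n_{j-1}-n_j$.

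The sum $T^{\mathbf n}$ over the paths with a given profile $\mathbf n=(n_j)$ therefore depends on the phases only through the factor $\exp(i\sum_j(n_{j-1}-n_j)\theta_j)$. Distinct profiles give distinct characters. This proves the orthogonality in time stated after (\ref{P}), and also that
$$\bK_{1,J}[g]=\sum_{\mathbf n}\EE\big[(T^{\mathbf n})^*g(D)T^{\mathbf n}\big].$$
All the terms are nonnegative. We keep only those with $n_m=0$. For them $T^{\mathbf n}=T^{\mathbf n''}S_mT^{\mathbf n'}$, where $\mathbf n'$ and $\mathbf n''$ range over all the profiles of the two substacks. The three factors are independent, which gives (\ref{super}). The term $\mathbf n=0$ gives the last assertion.
\end{proof}

We will use (\ref{super}) as follows. Divide the interfaces $2,\dots,J$ into $m$ consecutive blocks. Suppose that there are thresholds $a_0,\dots,a_m$, with $a_m=-\infty$ allowed, such that block $i$ satisfies
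\begin{equation}\label{block}
\bK[H_{a_i}]\ge b_iH_{a_{i-1}} .
\end{equation}
Induction from the last block gives $\bK_{2,J}[1]\ge bH_{a_0}$, where $b=\prod_i(b_i/2)$. Since $\bK_{1,1}[g](k)=\tau_1^2g(k+\beta e_1)$, one more application of (\ref{super}) gives
\begin{equation}\label{chain}
\bK_{1,J}[1](k)\ge\tau_1^2(1-\lambda)\,b\;\bP(q_1\ge a_0-\beta-k_1).
\end{equation}
The last probability is always positive. Indeed, the characteristic function of $q_1$ has compact support, so its density is real analytic and cannot vanish on a half-line.

If $\beta=0$, the hypotheses and the law of $q_1$ are invariant under $x_1\to-x_1$. The block estimates below, and hence (\ref{chain}), then also hold with $-k_1$ in place of $k_1$. Using the better of the two bounds at each $k$, we obtain
\begin{equation}\label{chain0}
P_J\ge c\,b\;\bP(q_1\ge a_0).
\end{equation}

\subsection{Growth of the Transverse Wave Vector}
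The next lemma supplies the estimates (\ref{block}). It holds for every deterministic choice of the phases.

\begin{lemma}\label{acc}
{\rm (a)} Let $\beta=0$. There are positive constants $c_0,\delta,M,J_0$ with the following property. If $J\ge J_0$, $a\ge MJ$, and $\varpi(MJ^2,a)\le\delta J^{-5}$, then
$$\cK[H_{a+c_0J}]\ge\frac{c_0}J\,H_a .$$

{\rm (b)} Let $\beta>0$, $\varphi\in C^\infty$, and $\eps>0$. For $J\ge J_0(\eps)$,
$$\cK[H_{\beta J/2}]\ge\frac cJ\,H_{J^\eps}.$$
\end{lemma}

Thus an oblique wave crosses the stack with power of order $1/J$, and a fixed fraction of that power comes out more oblique than it went in.

\begin{proof}
(a) By (\ref{gauss}) and Fourier inversion, the density of $\Sigma_m$ is at most $Cm^{-1/2}$. By symmetry we can therefore choose $c_0\le c_1/100$ such that
$$\bP(\Sigma_m\ge3c_0J)\ge1/4\qquad\mbox{for all }m\ge c_1J^2 .$$
Let $p=2^la$ with $l\ge0$. We apply Proposition~\ref{comp} with $n=2$, $s=MJ^2$ for an integer $M$, and $g=g_I$, where $I=[a+2c_0J,3p]$.

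By Proposition~\ref{walk}, $\bP(\sigma>s)\le2/(MJ)$. Hence, for $M\ge4/c_1$,
$$\bP(\cA,\ c_1J^2\le N\le s)\ge c_1/(2J).$$
Given this event, $3c_0J\le\Sigma_N\le p/4$ holds with probability at least $1/4-\varpi(s,p)\ge1/8$. In that case $g\ge1/2$ at the final wave vector, provided $J$ is large. So the main term in (\ref{eq:comp}) is at least $c_1/(32J)$.

We have $\eta\le s\,\varpi(s,a)^{1/2}\le M\sqrt{\delta/J}$. The error in (\ref{eq:comp}) is therefore at most
$$C\big(M\sqrt\delta+M^2\delta+M^{-1}\big)J^{-1}+CJ^{-2}.$$
We choose $M$ large, then $\delta$ small, then $J_0$ large, so that this is at most $c_1/(64J)$. Finally $g\le H_{a+c_0J}+O(J^{-\infty})$. This proves the claim on each shell $p\le k_1\le2p$.

(b) Let $p\ge J^\eps$. We apply Proposition~\ref{comp} with $s=J^3$, $n\ge2+3/\eps$, and $g=g_I$, where $I=[5\beta J/8,3p_s]$. As in the proof of Theorem~\ref{th2}, the error is $O(J^{-3})$.

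On $\cA$ we have $\sigma\ge J$. Given the walk, (\ref{mom}) shows that $|\Sigma_N|\le p_\sigma/4$ with probability at least $1/2$. If also $\sigma\le s$, the final value of $k_1$ lies in $[3\beta J/4,9p_s/4]$, where $g\ge1/2$. The main term is thus at least $(\Theta-\bP(\sigma>s))/4\ge c/J$. We conclude by noting that $g\le H_{\beta J/2}+O(J^{-\infty})$.
\end{proof}

\subsection{Lower Bounds on the Transmitted Power}
We now prove Theorem~\ref{th1}. Bounded values of $J$, and final blocks of bounded length, are covered by the last assertion of Proposition~\ref{conc}.

\emph{Proof of (i).} Fix $\ell\ge J_0$. Since $\varpi(M\ell^2,a)\to0$ as $a\to\infty$, Lemma~\ref{acc}(a) applies to blocks of length $\ell$ for some $a=a(\ell)$. Use such blocks, with the constant threshold $a$, followed by one shorter block. Then (\ref{chain0}) gives
$$\liminf_{J\to\infty}J^{-1}\log P_J\ge-\ell^{-1}\log(2\ell/c_0).$$
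Now let $\ell\to\infty$, and recall that $P_J\le1$.

\emph{Proof of (ii).} By (\ref{mom}), Lemma~\ref{acc}(a) applies to a block of length $\ell$ whenever $a\ge\ell^{1+\eps}$ and $\ell\ge\ell_0(\eps)$. Start from $a_0=2^{m_0(1+\eps)}$, where $2^{m_0}\ge\ell_0$. For $m=m_0,m_0+1,\dots$ in turn, use $\lceil2^{1+\eps}2^{m\eps}/c_0\rceil$ blocks of length $2^m$. Each raises the threshold by $c_02^m$. Together they raise it from $2^{m(1+\eps)}$ to at least $2^{(m+1)(1+\eps)}$.

Stop when the next block does not fit. The remaining interfaces form a shorter block. Either the lemma applies to it, or its length is less than $\ell_0$. There are at most $CJ^\eps$ blocks in all, and each has $b_i\ge c/J$. By (\ref{chain0}),
$$P_J\ge\exp\big(-CJ^\eps\log(2J)\big).$$
Since $\eps$ is arbitrary, (ii) follows.

\emph{Proof of (iii).} The truncation inequality for characteristic functions gives, for large $a$,
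$$\bP(|\Sigma_m|>a)\le\frac a2\int_{-2/a}^{2/a}\big(1-\hat\mu(ye_1)^m\big)dy\le Cma^{-\alpha}.$$
In particular $\bE[q_1^2;|q_1|\le a]\le Ca^{2-\alpha}$. We also have
$$c|y|^\alpha\le1-\hat\mu(ye_1)\le\tfrac12y^2\,\bE[q_1^2;|q_1|\le a]+2\bP(|q_1|>a).$$
Taking $y$ to be a small fixed multiple of $1/a$, we obtain $\bP(q_1\ge a)\ge ca^{-\alpha}$.

Now take $a_0=C'J^{7/\alpha}$ with $C'$ large. Then $\varpi(MJ^2,a_0)\le\delta J^{-5}$, and Lemma~\ref{acc}(a) applies to a single block of length $J-1$. By (\ref{chain0}),
$$P_J\ge cJ^{-1}a_0^{-\alpha}\ge cJ^{-8}.$$

\emph{Proof of (iv).} Let $\eps<1/2$. Set $\ell_0=J$ and $\ell_{i+1}=\lceil2\ell_i^\eps/\beta\rceil$. Choose $J_1\ge J_0(\eps)$ so large that $\ell_{i+1}\le\ell_i^{2\eps}\le\ell_i/8$ whenever $\ell_i\ge J_1$. Let $m$ be the first index with $\ell_{m+1}<J_1$. Then $m=O(\log\log J)$ and $\ell_m^\eps\le\beta J_1/2$.

Use blocks of lengths $\ell_m,\ell_{m-1},\dots,\ell_1$, followed by a last block made of the remaining interfaces. For large $J$ this last block has length between $J/2$ and $J$. Since $\beta\ell_i/2\ge\ell_{i-1}^\eps$, Lemma~\ref{acc}(b) gives (\ref{block}) for all these blocks, with $a_0=\beta J_1/2$ and
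$$b\ge\prod_{i=0}^m\frac c{2\ell_i}\ge(c/2)^{m+1}J^{-1/(1-2\eps)} .$$
The probability in (\ref{chain}) is positive and does not depend on $J$. Integrating (\ref{chain}) against $|\hat f|^2$ proves (iv), since $\eps$ can be taken arbitrarily small. This completes the proof of Theorem~\ref{th1}.

\end{document}
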